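\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Cc}{\mathcal C_c^\infty}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{A local construction of almost-K\"ahler smoothings of $A_1$ singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vernier proved that the symplectic smoothing of a compact K\"ahler orbifold surface with $A_1$ singularities, constant scalar curvature and no nontrivial holomorphic vector fields carries almost-K\"ahler metrics of constant Hermitian scalar curvature, which degenerate to the orbifold with Eguchi--Hanson bubbles. We give a short proof, whose only analytic step is the implicit function theorem on one fixed annulus of $\C^2$. The proof does not use compactness, integrability or the assumption on vector fields. Our metrics coincide with the orbifold metric away from the singular points, and are explicit near the vanishing spheres, which are totally geodesic.
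\end{abstract}

\section{Introduction}

\subsection{Context: desingularising metrics of constant scalar curvature.}

Many K\"ahler metrics of constant scalar curvature are obtained from an orbifold by replacing each singular point with a small copy of an asymptotically locally Euclidean (ALE) space. Arezzo and Pacard \cite{AP} did this for resolutions. Smoothings were treated by Spotti \cite{Spo} in the K\"ahler--Einstein case, and then by Biquard and Rollin \cite{BR}.

The problem also makes sense on a symplectic manifold. The unknown is then a compatible almost complex structure $J$, and the relevant function is its Hermitian scalar curvature $s(J)$, which Donaldson \cite{Don}, following Fujiki \cite{Fuj}, identified as a moment map. In this setting Vernier \cite{Ver} proved a smoothing theorem for $A_1$ singularities that does not require a complex smoothing to exist.

Her proof, the only one we know of, follows the K\"ahler pattern. The unknown is restricted to a family parametrised by one function, which gives a fourth order elliptic equation on a degenerating manifold. This equation is solved in weighted H\"older spaces, by patching inverses of the Lichnerowicz operators of the punctured orbifold and of the ALE space, and by balancing the norm of the resulting inverse against the error terms.

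We keep all the freedom in $J$ instead. The equation $s(J)=\mathrm{const}$ is then a single equation for six unknown functions, and it can be solved without changing $J$ outside the gluing region.

\subsection{Statement of results.}

Let $(M,\omega_M,J_M)$ be an almost-K\"ahler orbifold of real dimension $4$ with finitely many singular points, all modelled on $\C^2/\Z_2$, and let $M^*$ be its smooth part. Let $(X=T^*S^2,\omega_X,J_X)$ be the Eguchi--Hanson space, with the K\"ahler structure of Stenzel \cite{Ste}, for which the zero section is Lagrangian. Choose radii $r_\eps$ such that
\begin{equation}\label{eq:radii}
r_\eps\to0\quad\text{and}\quad \eps/r_\eps\to0\qquad\text{as }\eps\to0,
\end{equation}
for instance $r_\eps=\eps^\beta$ with $0<\beta<1$. The smoothing $(M_\eps,\omega_\eps)$ of \cite{Ver}, recalled in Section \ref{sec:darboux}, replaces a Darboux ball of radius $r_\eps$ about each singular point by a compact set $K_\eps$. This set comes with an embedding $\psi_\eps:K_\eps\to X$ such that $\psi_\eps^*\omega_X=\eps^{-2}\omega_\eps$, and the images $\psi_\eps(K_\eps)$ exhaust $X$.

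\begin{thm}\label{thm:main}
Suppose that $J_M$ has constant Hermitian scalar curvature $\kappa$. For every small enough $\eps>0$, there is a smooth almost complex structure $J_\eps$ on $M_\eps$, compatible with $\omega_\eps$ and of constant Hermitian scalar curvature $\kappa$, such that:
\begin{itemize}
\item $J_\eps=J_M$ outside the balls of radius $3r_\eps$ about the singular points. In particular $J_\eps\to J_M$ in every $\mathcal C^{k,\alpha}$ norm on every compact subset of $M^*$.
\item $(\psi_\eps)_*J_\eps-J_X=O(\eps^2)$ in every $\mathcal C^{k,\alpha}$ norm on every compact subset of $X$.
\end{itemize}
\end{thm}

For a K\"ahler metric, $s(J)$ is the usual scalar curvature. So Theorem \ref{thm:main} contains the main theorem of \cite{Ver}, in which $M$ is also assumed to be compact, K\"ahler, and free of nontrivial holomorphic vector fields with zeros. The second theorem of \cite{Ver} finds a Hamiltonian stationary sphere by deforming the zero section. For our metrics no deformation is needed.

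\begin{thm}\label{thm:spheres}
The Lagrangian spheres of $M_\eps$ that come from the zero section of $T^*S^2$ are totally geodesic for the metric of $J_\eps$. In particular they are Hamiltonian stationary.
\end{thm}

\subsection{Outline of the method.}

There are three steps.
\begin{enumerate}
\item Adding one term to one coefficient of the Eguchi--Hanson metric gives an exact solution of $s=\kappa$ near the zero section. It remains to join this solution to $J_M$ across a neck. After rescaling, the neck is the fixed annulus $\Omega=\{1<|z|<3\}$, and both structures tend to the flat one.
\item The obstructions to correcting $s$ inside $\Omega$ are the Hamiltonian Killing fields on $\Omega$, and the flat structure has some. We therefore replace it by an explicit structure $J_*$ which has $s=0$, is flat near $\del\Omega$, and has no such fields.
\item The implicit function theorem at $J_*$ removes the error. The correction is built from convolution kernels that point into the annulus, so it is supported in $\overline\Omega$.
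\end{enumerate}
No equation is solved on $M$, on $X$ or on $M_\eps$, and no operator has to be inverted uniformly in $\eps$. Besides textbook analysis and Riemannian geometry, we quote only the equivariant Darboux theorem and the two standard formulas \eqref{eq:frame} and \eqref{eq:mohsen}.

Several of these ideas are borrowed. Compactly supported deformation in the absence of symmetries is Corvino's method for the Riemannian scalar curvature \cite{Cor}. It was used for local gluing in \cite{CIP}, and Delay \cite{Del} developed a general linear version. Gluing that gets round the obstructions of flat space is due, for the Einstein constraints, to Czimek and Rodnianski \cite{CR}. Mao, Oh and Tao \cite{MOT} reproved it by inserting bumps in an annulus, and their paper is the closest to ours in method. Our bumps are of the type found by Kang and Kim \cite{KK}, \cite[\S5]{Kim}; see also the local toric deformations of Lejmi \cite[\S4]{Lej}. Our kernels are elementary cases of the operators of Bogovski\u{\i} and conic type, for whose history and general theory we refer to \cite{IMOT}. Smoothness is obtained by the parameter trick, as in \cite{Ang}.

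\subsection{Examples and perspectives.}

Theorem \ref{thm:main} answers the question, raised in \cite{Ver}, of what happens when $M$ has holomorphic vector fields. It applies for example to $(\C P^1\times\C P^1)/\Z_2$ with any product of round metrics, where $\Z_2$ acts by a half-turn on each factor.

The structures $J_\eps$ are not integrable on the necks, and we make no uniqueness claim. In particular we do not recover the K\"ahler metrics of \cite{BR}. The first step uses the symmetry of the $A_1$ model, and we do not treat other singularities.

\subsection{Organisation of the paper.}

Section \ref{sec:prelim} recalls the formulas we need for $s$, and Section \ref{sec:darboux} describes $M_\eps$. Section \ref{sec:structures} carries out the first two steps. Section \ref{sec:equation} carries out the third and proves Theorem \ref{thm:main}, and Section \ref{sec:spheres} proves Theorem \ref{thm:spheres}. Two short curvature computations are given in the Annex.

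\section{Almost-K\"ahler preliminaries.}\label{sec:prelim}

\subsection{Compatible structures in a Darboux chart.}

An almost complex structure $J$ is compatible with a symplectic form $\omega$ if $g=\omega(\cdot,J\cdot)$ is a Riemannian metric. Let $(\omega_0,J_0,g_0)$ be the standard structure on $\C^2=\R^4$, and let $E$ be the space of real symmetric $4\times4$ matrices that anticommute with $J_0$. The map
\[
A\longmapsto J_A=J_0e^A,\qquad\text{with metric}\quad g_A=g_0(e^A\cdot,\cdot),
\]
is a diffeomorphism from $E$ onto the set of linear complex structures compatible with $\omega_0$. We use it to identify compatible structures on an open subset of $\C^2$ with $E$-valued functions. The structures that descend to $\C^2/\Z_2$ correspond to even functions.

\subsection{The Hermitian scalar curvature.}

We follow the conventions of \cite[\S2, \S3.1]{Lej}. On an almost-K\"ahler $4$-manifold, choose local $(1,0)$-forms with $\omega=\frac i2(\theta_1\wedge\bar\theta_1+\theta_2\wedge\bar\theta_2)$, and put $\Theta=\theta_1\wedge\theta_2$. The Chern connection of $\Lambda^{2,0}$ is unitary, and its $(0,1)$-part is the $(2,1)$-component of $d$. Hence $\nabla\Theta=i\alpha\otimes\Theta$, where the real $1$-form $\alpha$, the Hermitian Ricci form $\rho$ and the Hermitian scalar curvature $s$ are determined by
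\begin{equation}\label{eq:frame}
(d\Theta)^{2,1}=i\alpha\wedge\Theta,\qquad \rho=d\alpha,\qquad s\,\omega^2=4\rho\wedge\omega .
\end{equation}
The closed form $\rho$ does not depend on the coframe. For $J_A$ we may take $\theta_k=dz_k\circ e^{A/2}$, and \eqref{eq:frame} shows that $s$ is a divergence:
\begin{equation}\label{eq:div}
s(A)=\sum_j\del_j\big(a_j(A)\,\del A\big).
\end{equation}
Here each $a_j(A)$ is a linear form in the first derivatives of $A$, whose coefficients are smooth functions on $E$. In particular $s(A(r\,\cdot))=r^2s(A)(r\,\cdot)$.

The first variation of $s$ is given by Mohsen's formula \cite[\S3.1]{Lej}, which expresses the moment map property of \cite{Don}:
\begin{equation}\label{eq:mohsen}
\dot s=-\delta J\delta\dot J ,
\end{equation}
where $\delta$ is the codifferential of $g$. It has two consequences. First, the linearisation of \eqref{eq:div} at $A=0$ is
\[
L_0A=\sum_{j,k}\del_j\del_kA_{jk}.
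\]
The second is the following description of the cokernel.

\begin{lemma}\label{lem:adjoint}
Let $f$ be a distribution that annihilates $\dot s$ for every compactly supported variation $\dot J$ of $J$. Then $V=J\operatorname{grad}f$ is a smooth vector field preserving $g$ and $J$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:mohsen} by parts gives $\int\langle\mathcal L_Vg,\,g(\dot J\cdot,\cdot)\rangle\,\omega^2=0$. The tensors $g(\dot J\cdot,\cdot)$ range over all compactly supported symmetric $J$-anti-invariant tensors. Since $V$ preserves $\omega$, the tensor $\mathcal L_Vg=\omega(\cdot,(\mathcal L_VJ)\cdot)$ is also symmetric and $J$-anti-invariant. So it vanishes. The Killing equation has injective symbol, so $V$ is smooth.
\end{proof}

\section{Darboux charts and the smoothing.}\label{sec:darboux}

The whole construction takes place near the singular points. We describe it at one of them.

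\subsection{On the orbifold.}

By the equivariant Darboux theorem, a neighbourhood of the singular point is symplectomorphic to $(\{|z|<r_0\}/\Z_2,\omega_0)$. After a linear change of chart, $J_M$ is given there by a smooth even function $A_M$ with $A_M(0)=0$.

\subsection{On the ALE manifold.}

Write $X=\{(u,\xi)\in\R^3\times\R^3:|u|=1,\ u\cdot\xi=0\}$, with $\lambda=\xi\cdot du$ and $\omega_X=d\lambda$. Off the zero section $S$, put $x=|\xi|$, $v=\xi/x$ and $n=u\times v$. The frame $(u,v,n)$ identifies $X\setminus S$ with $(0,\infty)\times SO(3)$. The invariant forms
\[
\sigma_1=n\cdot dv,\qquad\sigma_2=n\cdot du,\qquad\sigma_3=v\cdot du
\]
satisfy $d\sigma_1=\sigma_2\wedge\sigma_3$ and its cyclic permutations, and $\lambda=x\sigma_3$. The Eguchi--Hanson--Stenzel structure $J_X$ is the one with metric
\begin{equation}\label{eq:EH}
g_X=\frac{dx^2}{w}+w\,\sigma_3^2+\frac{x^2}{w}\,\sigma_1^2+w\,\sigma_2^2,\qquad w=\sqrt{x^2+1}.
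\end{equation}
With $x=\sinh t$, this is the metric in the Annex of \cite{Ver}, up to a constant factor that can be absorbed in $\eps$.

Similarly $(\C^2\setminus0)/\Z_2=(0,\infty)\times SU(2)/\Z_2$, with $x=|z|^2/4$. The invariant forms
\[
\sigma_1+i\sigma_2=2|z|^{-2}(z_1dz_2-z_2dz_1),\qquad\sigma_3=2|z|^{-2}\operatorname{Im}(\bar z_1dz_1+\bar z_2dz_2)
\]
obey the same structure equations, so an isomorphism $SU(2)/\Z_2\cong SO(3)$ matches the two coframes. This identifies $X\setminus S$ with $(\C^2\setminus0)/\Z_2$, and we have
\[
\omega_0=d(x\sigma_3)=\omega_X,\qquad g_0=\frac{dx^2}{x}+x(\sigma_1^2+\sigma_2^2+\sigma_3^2).
\]
This is the radial Darboux chart used in \cite{Ver}. We extend $|z|$ by $0$ on $S$.

\subsection{Symplectic connected sum.}

The manifold $(M_\eps,\omega_\eps)$ is obtained by gluing the region $\{|z|\le r_\eps/\eps\}$ of $(X,\eps^2\omega_X)$ to $M\setminus\{|z|<r_\eps\}$ by the homothety of ratio $\eps$.

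Now the homothety $z\mapsto tz$ extends to the diffeomorphism $m_t(u,\xi)=(u,t^2\xi)$ of $X$, and $m_t^*\omega_X=t^2\omega_X$. Hence every $(M_\eps,\omega_\eps)$ is the same symplectic manifold $(\hat M,\hat\omega)$: it is obtained from $M$ by replacing $\{|z|<r_0\}/\Z_2$ with the region $\{|z|<r_0\}$ of $(X,\omega_X)$. In this description
\[
K_\eps=\{|z|\le r_\eps\},\qquad\psi_\eps=m_{1/\eps}.
\]

\section{Almost complex structures on the pieces.}\label{sec:structures}

\subsection{On the ALE space.}

For $\eps\ge0$ and $\kappa\in\R$, define on $\{x>0,\ |\kappa|x<6\}$
\begin{equation}\label{eq:model}
g_{\eps,\kappa}=\frac{dx^2}{G}+G\,\sigma_3^2+\frac{x^2}{w}\,\sigma_1^2+w\,\sigma_2^2,\qquad w=\sqrt{x^2+\eps^4},\qquad G=w-\frac\kappa6x^2>0 .
\end{equation}
This metric is compatible with $\omega_X=dx\wedge\sigma_3+x\,\sigma_1\wedge\sigma_2$. We write $J_{\eps,\kappa}$ for its almost complex structure and $A_{\eps,\kappa}$ for the corresponding even function. For $z\ne0$, this function is smooth in $(\eps,\kappa,z)$. By inspection,
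\begin{equation}\label{eq:scale}
J_{0,0}=J_0,\qquad J_{1,0}=J_X,\qquad m_r^*J_{\eps,\kappa}=J_{\eps/r,\,r^2\kappa}.
\end{equation}

\begin{lemma}\label{lem:model}
The structure $J_{\eps,\kappa}$ has $\rho=\frac\kappa4\omega_X$, hence $s=\kappa$. For $\eps>0$ it extends across $S$, smoothly in the point and in $\kappa$.
\end{lemma}

\begin{proof}
By formula \eqref{eq:annex1} of the Annex, $\rho=d\alpha$ with
\[
\alpha=\frac{x^2/w+w-(xG)'}{2x}\,\sigma_3 .
\]
Since $(xw)'=w+x^2/w$, this equals $\frac\kappa4x\sigma_3=\frac\kappa4\lambda$.

Next, $|du|^2=\sigma_2^2+\sigma_3^2$ and $|d\xi|^2=dx^2+x^2(\sigma_1^2+\sigma_3^2)$, so that
\begin{equation}\label{eq:smooth}
g_{\eps,\kappa}=\frac{|d\xi|^2-\lambda^2}{w}+w\,|du|^2+\frac\kappa6\Big(\frac{(\xi\cdot d\xi)^2}{wG}-\lambda^2\Big).
\end{equation}
For $\eps>0$, the functions $w$ and $G$ are smooth positive functions of $|\xi|^2$. So \eqref{eq:smooth} is smooth across $S$, where it equals the positive definite form $\eps^{-2}|d\xi|^2+\eps^2|du|^2$.
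\end{proof}

\subsection{On the neck.}

From now on $\Omega=\{1<|z|<3\}\subset\C^2$.

\begin{lemma}\label{lem:neck}
There are even functions $A_*\in\Cc(\{\frac32<|z|<\frac52\};E)$, arbitrarily small in any given $\mathcal C^k$ norm, such that $s(A_*)=0$ and no nonzero vector field on $\Omega$ preserves both $J_*=J_{A_*}$ and its metric.
\end{lemma}

\begin{proof}
Write $z_k=\sqrt{2\mu_k}\,e^{it_k}$, so that $\omega_0=\sum d\mu_k\wedge dt_k$. Consider compatible metrics of the form
\begin{equation}\label{eq:toric}
\sum_{k=1}^2\Big(\frac{d\mu_k^2}{G_k}+G_k\,dt_k^2\Big),\qquad G_k=G_k(\mu_1,\mu_2)>0 .
\end{equation}
The flat metric has $G_k=2\mu_k$. We check in the Annex that
\[
s=-\del_{\mu_1}^2G_1-\del_{\mu_2}^2G_2,
\]
and that the Nijenhuis tensor is nonzero wherever $\del_{\mu_2}G_1\neq0$.

Let $b$ be a smooth function on $\R$ whose support is a compact interval $I\subset(0,\frac1{16})$, and which is positive and real analytic in the interior of $I$. For small $\tau>0$, take
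\[
G_1=2\mu_1+\tau\,b(\mu_1)\,b''(\mu_2),\qquad G_2=2\mu_2-\tau\,b''(\mu_1)\,b(\mu_2).
\]
Then $s=0$. The corresponding function $A^\tau$ is even, tends to $0$ smoothly as $\tau\to0$, and is supported in
\[
Z=\{\mu_1\in I,\ \mu_2\in I\}\subset\{|z|<\tfrac12\}.
\]
Since $b'''$ has only isolated zeros in the interior of $I$, the support of the Nijenhuis tensor is exactly $Z$. The complement of $Z$ in $\{|z|<\frac12\}$ is connected: each of its points can be joined to a coordinate axis by shrinking one of $z_1,z_2$.

Let $q$ run over the four points $(\pm2,0)$, $(0,\pm2)$, and set
\[
A_*(z)=\sum_qA^\tau(z-q).
\]
The four terms have disjoint supports. So $s(A_*)=0$, and the Nijenhuis tensor of $J_*$ has support $\Sigma=\bigcup_q(q+Z)$.

Suppose that $V$ preserves $J_*$ and its metric on $\Omega$. The set $\Omega\setminus\Sigma$ is connected and carries the Euclidean structure. So $V$ agrees on it, and by continuity on $\del\Sigma$, with a complex affine Euclidean Killing field $V_0$. The flow of $V$ preserves the Nijenhuis tensor, so for small times it preserves each compact set $q+\del Z$. On these sets it is therefore the flow of $V_0$.

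A Euclidean isometry that preserves $q+\del Z$ fixes the centre of the smallest ball containing it, which is $q$. Thus the complex affine field $V_0$ vanishes at the four points $q$, and $V_0=0$. The Killing field $V$ then vanishes on an open set, hence on $\Omega$.
\end{proof}

\subsection{The approximate solution.}

Fix $A_*$ as in Lemma \ref{lem:neck}; how small it must be is specified in Section \ref{sec:linear}, independently of $\eps$. Write $r=r_\eps$, and rescale the two structures to be joined:
\[
A^\out(z)=A_M(rz),\qquad A^\inn(z)=A_{\eps,\kappa}(rz)=A_{\eps/r,\,r^2\kappa}(z).
\]
Both have $s=r^2\kappa$. By \eqref{eq:radii} and \eqref{eq:scale}, both tend to $0$ smoothly on $\{\frac12\le|z|\le\frac72\}$ as $\eps\to0$.

Choose radial cut-off functions $\chi^\inn$, supported in $\{\frac12<|z|<\frac32\}$ and equal to $1$ near $|z|=1$, and $\chi^\out$, supported in $\{\frac52<|z|<\frac72\}$ and equal to $1$ near $|z|=3$. Set
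\[
B_\eps=\chi^\inn A^\inn+A_*+\chi^\out A^\out,\qquad
e_\eps=\begin{cases}r^2\kappa-s(B_\eps)&\text{on }\Omega,\\0&\text{elsewhere.}\end{cases}
\]

\begin{lemma}\label{lem:approx}
The functions $B_\eps\in\Cc(\R^4;E)$ and $e_\eps\in\Cc(\Omega)$ are even, and $\int e_\eps=0$. As $\eps\to0$, we have $B_\eps\to A_*$ and $e_\eps\to0$ in every $\mathcal C^k$ norm.
\end{lemma}

\begin{proof}
Since $s(B_\eps)=r^2\kappa$ near $\del\Omega$ and $s(A_*)=0$, only the integral needs proof. The form $\lambda=x\sigma_3$ is a smooth primitive of $\omega_0$ on $\C^2$. By \eqref{eq:frame} and Stokes' theorem,
\[
\int_\Omega s(B_\eps)\,\omega_0^2=4\int_{|z|=3}\rho(A^\out)\wedge\lambda-4\int_{|z|=1}\rho(A^\inn)\wedge\lambda .
\]
The function $A^\out$ is smooth on the whole ball $\{|z|\le3\}$, so the first term is $r^2\kappa\int_{|z|<3}\omega_0^2$. By Lemma \ref{lem:model}, $4\rho(A^\inn)=r^2\kappa\,\omega_0$, so the term subtracted is $r^2\kappa\int_{|z|<1}\omega_0^2$. The difference is $r^2\kappa\int_\Omega\omega_0^2$.
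\end{proof}

\section{The equation.}\label{sec:equation}

We want to add $e_\eps$ to $s(B_\eps)$ by changing $B_\eps$ only on $\Omega$. The parameter $\eps$ plays no part until the last paragraph of this section.

\subsection{Function spaces.}

Let $H^k$ denote the usual Sobolev space of real or $E$-valued functions on $\R^4$. For $k\ge3$ the real space $H^k$ is a Banach algebra, and composition with a smooth function vanishing at $0$ is a smooth map of $H^k$. So \eqref{eq:div} defines a smooth map $s:H^5\to H^3$. We write
\[
s=L_0+Q,\qquad Q'(0)=0 .
\]
Let $Y\subset H^3$ be the space of even real functions supported in $\overline\Omega$, and let $Y_0\subset Y$ consist of those with integral zero. Since $\del\Omega$ is smooth, the even functions of $\Cc(\Omega)$ are dense in $Y$. By \eqref{eq:div}, if $B,C\in H^5$ are even and $C$ is supported in $\overline\Omega$, then
\begin{equation}\label{eq:Y0}
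s(B+C)-s(B)\in Y_0\qquad\text{and}\qquad s'(B)\,C\in Y_0 .
\end{equation}

\subsection{The linearised operator.}\label{sec:linear}

We first invert $L_0$, up to a smooth error, by a kernel supported in a small cone.

\begin{lemma}\label{lem:kernel}
Let $D\subset\R^4$ be an open ball. There are $\varphi\in\Cc(\R^4)$ and $\Gamma\in L^1(\R^4;E)$, with $\Gamma$ supported in $\{ty:0\le t\le1,\ y\in\overline D\}$, such that
\[
L_0\Gamma=\delta_0-\varphi,\qquad|\widehat\Gamma(\zeta)|\le c\,(1+|\zeta|)^{-2},
\]
where $\delta_0$ is the Dirac mass and $c$ is a constant.
\end{lemma}

\begin{proof}
For a real test function $f$, the adjoint $L_0^*f$ is the orthogonal projection of the Hessian of $f$ to $E$. Its components are, up to constant factors, the real and imaginary parts of the $\del^2f/\del z_j\del z_k$. Among any three of the operators $\del/\del z_j$, $\del/\del\bar z_j$, two are of the same type. Hence \emph{every third derivative of $f$ is a linear combination, with constant coefficients, of first derivatives of components of $L_0^*f$.}

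Take $\eta\in\Cc(D)$ with integral $1$, and put $F(t)=\int\eta(y)f(ty)\,dy$. By the preceding remark and one integration by parts, there is $\beta\in\Cc(D;E)$, independent of $f$ and $t$, such that for $t>0$
\[
F'''(t)=\sum_{j,k,l}\int\eta(y)\,y_jy_ky_l\,(\del_j\del_k\del_lf)(ty)\,dy=-\frac2t\int\big\langle\beta(y),(L_0^*f)(ty)\big\rangle\,dy .
\]
Taylor's formula at $t=1$ reads
\[
f(0)=F(0)=F(1)-F'(1)+\tfrac12F''(1)-\tfrac12\int_0^1t^2F'''(t)\,dt .
\]
After integration by parts, the first three terms add up to $\int\varphi f$ for a fixed $\varphi\in\Cc(D)$. The last term is $\int\langle\Gamma,L_0^*f\rangle$, where
\[
\Gamma(y)=\int_0^1t^{-3}\beta(y/t)\,dt .
\]
This function is integrable and has the stated support. Finally $\widehat\Gamma(\zeta)=\int_0^1t\,\widehat\beta(t\zeta)\,dt$, and the bound follows from the rapid decay of $\widehat\beta$.
\end{proof}

Each point of $\overline\Omega$ has a neighbourhood $U$ for which there is a ball $D$ with
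\[
(U\cap\overline\Omega)+t\overline D\subset\overline\Omega\qquad\text{for }0\le t\le1 .
\]
Indeed, one can take a small ball about a short radial vector pointing into the annulus. Cover $\overline\Omega$ by finitely many such $U_j$, and choose $\chi_j\in\Cc(U_j)$ with $\sum\chi_j=1$ on $\overline\Omega$. With $\Gamma_j,\varphi_j$ given by Lemma \ref{lem:kernel} for the corresponding balls, define
\[
Ph=\sum_j\Gamma_j*(\chi_jh),\qquad Rh=\sum_j\varphi_j*(\chi_jh).
\]
Averaging $P$ and $R$ with their conjugates by $z\mapsto-z$ gives operators of the same form, so we may assume that they preserve evenness.

By Plancherel's theorem, $P:H^k\to H^{k+2}$ is bounded for every $k\ge0$. The operator $R$ takes values in $\Cc(\R^4)$, and it is compact on $H^3$ by Rellich's theorem. For $h\in Y$,
\begin{equation}\label{eq:P}
\operatorname{supp}Ph\subset\overline\Omega,\qquad L_0Ph=h-Rh .
\end{equation}
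Since $Q'(0)=0$, there is $c_0>0$ such that
\begin{equation}\label{eq:small}
\|Q'(A)P\|_{H^3\to H^3}<1\qquad\text{whenever }\|A\|_{H^5}<c_0 .
\end{equation}
\emph{We choose $A_*$ in Lemma \ref{lem:neck} with $\|A_*\|_{H^5}<c_0$}, and we put $L_*=s'(A_*)$.

\begin{lemma}\label{lem:onto}
There is a finite-dimensional space $W$ of even functions in $\Cc(\Omega;E)$ such that $(h,C)\mapsto L_*(Ph+C)$ maps $Y\times W$ onto $Y_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Y0}, the operator $L_*P$ maps $Y$ to $Y_0$. By \eqref{eq:P}, the operators $R$ and $Q'(A_*)P$ preserve $Y$, and on $Y$
\[
L_*P=\big(1+Q'(A_*)P\big)-R .
\]
This is an invertible operator minus a compact one. So its range is closed and has finite codimension in $Y_0$. It therefore suffices to show that the functions $L_*C$, for even $C\in\Cc(\Omega;E)$, are dense in $Y_0$.

Let $\ell$ be a continuous linear form on $Y$ that vanishes on all of them. Applying $\ell$ to the even part of a test function defines a distribution $f$ on $\Omega$. As $A_*$ is even, $f$ annihilates $L_*C$ for every $C\in\Cc(\Omega;E)$. Lemmas \ref{lem:adjoint} and \ref{lem:neck} give $df=0$, so $f$ is constant. Thus $\ell$ is a multiple of the integral and vanishes on $Y_0$. The Hahn--Banach theorem gives the density.
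\end{proof}

\subsection{The nonlinear equation.}

\begin{prop}\label{prop:solve}
There is $c_1>0$ with the following property. Let $B\in\Cc(\R^4;E)$ be even, let $e\in Y_0$ be smooth, and suppose that $\|B-A_*\|_{H^5}+\|e\|_{H^3}<c_1$. Then there is a smooth even function $A$, equal to $B$ outside $\Omega$, such that $s(A)=s(B)+e$.
\end{prop}

\begin{proof}
\emph{Existence.} By \eqref{eq:Y0} and \eqref{eq:P}, we have a smooth map of Hilbert spaces
\[
H^5_{\mathrm{even}}\times Y\times W\longrightarrow H^5_{\mathrm{even}}\times Y_0,\qquad
(B,h,C)\longmapsto\big(B,\ s(B+Ph+C)-s(B)\big).
\]
Its derivative at $(A_*,0,0)$ is $(\dot B,h,C)\mapsto(\dot B,L_*(Ph+C))$, which is onto by Lemma \ref{lem:onto}. By the implicit function theorem, the image of the open set $\{\|B+Ph+C\|_{H^5}<c_0\}$ contains a neighbourhood of $(A_*,0)$. So if $c_1$ is small, there is a solution $A=B+Ph+C$ with $\|A\|_{H^5}<c_0$. It is even, and equal to $B$ outside $\Omega$.

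\emph{Smoothness.} Put $B'=B+C$. By \eqref{eq:P}, the equation can be written
\[
h+Q(B'+Ph)=\gamma,\qquad\text{where}\quad\gamma=s(B)+e-L_0B'+Rh .
\]
Both $B'$ and $\gamma$ are smooth with compact support. Let $T_y$ denote translation by $y\in\R^4$, and define
\[
\Psi:\R^4\times H^3\to H^3,\qquad
\Psi(y,f)=f+Q\Big(T_yB'+\sum_j\Gamma_j*\big((T_y\chi_j)f\big)\Big)-T_y\gamma .
\]
This map is smooth, because only smooth compactly supported functions are translated. Since $Q$ and convolutions commute with translations, $\Psi(y,T_yh)=0$ for all $y$.

The derivative of $\Psi$ in $f$ at $(0,h)$ is $1+Q'(A)P$, which is invertible by \eqref{eq:small}. So near $(0,h)$ the zero set of $\Psi$ is the graph of a smooth map of $y$. The map $y\mapsto T_yh\in H^3$ is continuous, so it coincides with this smooth map near $0$. Hence all derivatives of $h$ lie in $H^3$, and $A=B'+Ph$ is smooth.
\end{proof}

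\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:approx}, Proposition \ref{prop:solve} applies to $(B_\eps,e_\eps)$ when $\eps$ is small. It gives a smooth even function $A$, equal to $B_\eps$ outside $\Omega$, with $s(A)=r_\eps^2\kappa$ on $\overline\Omega$. Near each singular point, define on $\hat M=M_\eps$
\[
J_\eps=\begin{cases}
J_{\eps,\kappa}&\text{for }|z|\le r_\eps,\\
J_{A(\cdot/r_\eps)}&\text{for }r_\eps\le|z|\le3r_\eps,\\
J_M&\text{for }|z|\ge3r_\eps,
\end{cases}
\]
and let $J_\eps=J_M$ on the rest of $M$. The function $A$ is smooth on $\R^4$. It equals $A^\inn$ just inside the sphere $|z|=1$, and $A^\out$ just outside the sphere $|z|=3$. So $J_\eps$ is smooth across the two junctions, and it is smooth along $S$ by Lemma \ref{lem:model}. It is compatible with $\omega_\eps$, and $s(J_\eps)=\kappa$ on each piece.

The first assertion of the theorem holds by construction. For the second, \eqref{eq:scale} gives
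\[
(\psi_\eps)_*J_\eps=m_\eps^*J_{\eps,\kappa}=J_{1,\,\eps^2\kappa}\qquad\text{on }\{|z|\le r_\eps/\eps\}\subset X .
\]
These sets exhaust $X$. By Lemma \ref{lem:model}, $J_{1,\eps^2\kappa}-J_{1,0}=O(\eps^2)$ with all derivatives on compact sets, and $J_{1,0}=J_X$.
\end{proof}

\section{Hamiltonian stationary spheres.}\label{sec:spheres}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
On $K_\eps$ the metric of $J_\eps$ is \eqref{eq:smooth}, which is invariant under $(u,\xi)\mapsto(u,-\xi)$. The Lagrangian sphere $S$ is the fixed set of this isometry, so it is totally geodesic. It is therefore critical for area under all deformations, and in particular under Hamiltonian ones.
\end{proof}

\section*{\textsc{Annex}: curvature of the two models.}

\paragraph{The metrics \eqref{eq:model}.} Put $a=x/\sqrt w$, $b=\sqrt w$ and $c=\sqrt G$, so that $ab=x$. Take $\theta_1=c^{-1}dx+ic\,\sigma_3$ and $\theta_2=a\sigma_1+ib\,\sigma_2$. Then
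\begin{align*}
\Theta&=c^{-1}dx\wedge\theta_2+bc\,\sigma_2\wedge\sigma_3+iac\,\sigma_3\wedge\sigma_1,\\
d\Theta&=dx\wedge\Big[\big((bc)'-a/c\big)\,\sigma_2\wedge\sigma_3+i\big((ac)'-b/c\big)\,\sigma_3\wedge\sigma_1\Big].
\end{align*}
The first equation of \eqref{eq:frame} says that $d\Theta\wedge\bar\theta_k=i\alpha\wedge\Theta\wedge\bar\theta_k$ for $k=1,2$. Try $\alpha=p(x)\sigma_3$. For $k=1$ both sides vanish. For $k=2$, with $\nu=dx\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$,
\[
d\Theta\wedge\bar\theta_2=\frac{(xG)'-a^2-b^2}{c}\,\nu,\qquad i\alpha\wedge\Theta\wedge\bar\theta_2=-\frac{2xp}{c}\,\nu .
\]
Therefore
\begin{equation}\label{eq:annex1}
\alpha=\frac{a^2+b^2-(xG)'}{2x}\,\sigma_3 .
\end{equation}

\paragraph{The metrics \eqref{eq:toric}.} Take $\theta_k=G_k^{-1/2}d\mu_k+iG_k^{1/2}dt_k$. Then
\[
d\theta_k=-\tfrac12\,d\log G_k\wedge\bar\theta_k,\qquad d\mu_k=\tfrac12G_k^{1/2}(\theta_k+\bar\theta_k).
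\]
So $(d\theta_1)^{0,2}$, which is a component of the Nijenhuis tensor, is nonzero wherever $\del_{\mu_2}G_1\ne0$. Moreover
\[
(d\Theta)^{2,1}=\tfrac14\sum_kG_k^{-1/2}(\del_{\mu_k}G_k)\,\bar\theta_k\wedge\Theta,\qquad\bar\theta_k\wedge\Theta=-2iG_k^{1/2}dt_k\wedge\Theta .
\]
Hence $\alpha=-\frac12\sum_k(\del_{\mu_k}G_k)\,dt_k$ and $s=-\sum_k\del_{\mu_k}^2G_k$. This is a case of Abreu's formula \cite{Abr}, in the almost-K\"ahler form given in \cite[\S4]{Lej}.

\begin{thebibliography}{99}

\bibitem{Abr} M.~Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998).

\bibitem{Ang} S.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

\bibitem{AP} C.~Arezzo and F.~Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. 196 (2006).

\bibitem{BR} O.~Biquard and Y.~Rollin, \emph{Smoothing singular constant scalar curvature K\"ahler surfaces and minimal Lagrangians}, Adv. Math. 285 (2015).

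\bibitem{CIP} P.~Chru\'sciel, J.~Isenberg and D.~Pollack, \emph{Initial data engineering}, Comm. Math. Phys. 257 (2005).

\bibitem{Cor} J.~Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. 214 (2000).

\bibitem{CR} S.~Czimek and I.~Rodnianski, \emph{Obstruction-free gluing for the Einstein equations}, preprint (2022).

\bibitem{Del} E.~Delay, \emph{Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications}, arXiv:1003.0535.

\bibitem{Don} S.~K.~Donaldson, \emph{Remarks on gauge theory, complex geometry and $4$-manifold topology}, in Fields Medallists' Lectures, World Scientific, 1997.

\bibitem{Fuj} A.~Fujiki, \emph{Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions 5 (1992).

\bibitem{IMOT} P.~Isett, Y.~Mao, S.-J.~Oh and Z.~Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.

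\bibitem{KK} Y.~Kang and J.~Kim, \emph{Almost K\"ahler metrics with non-positive scalar curvature which are Euclidean away from a compact set}, J. Korean Math. Soc. 41 (2004).

\bibitem{Kim} J.~Kim, \emph{A closed symplectic four-manifold has almost K\"ahler metrics of negative scalar curvature}, Ann. Global Anal. Geom. 33 (2008); arXiv:math/0605468.

\bibitem{Lej} M.~Lejmi, \emph{Extremal almost-K\"ahler metrics}, Internat. J. Math. 21 (2010); arXiv:0908.0859.

\bibitem{MOT} Y.~Mao, S.-J.~Oh and Z.~Tao, \emph{Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties}, arXiv:2308.13031.

\bibitem{Spo} C.~Spotti, \emph{Deformations of nodal K\"ahler--Einstein del Pezzo surfaces with discrete automorphism groups}, J. Lond. Math. Soc. 89 (2014).

\bibitem{Ste} M.~Stenzel, \emph{Ricci-flat metrics on the complexification of a compact rank one symmetric space}, Manuscripta Math. 80 (1993).

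\bibitem{Ver} C.~Vernier, \emph{Almost-K\"ahler smoothings of compact complex surfaces with $A_1$ singularities}, arXiv:1806.07773.

\end{thebibliography}

\end{document}
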